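\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\NC}{\mathcal N}
\newcommand{\MC}{\mathcal M}
\newcommand{\BC}{\mathcal B}
\newcommand{\VC}{\mathcal V}
\newcommand{\E}{\mathbb E}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ord}{\operatorname{ord}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The optimal range for square-free values]
{The optimal range for square-free values of large polynomials
over the rational function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\fq$, and let $f\in\fq[t,x]$ be square-free, of bounded degree in $x$ and of degree at most $n$ in $t$. We show that the expected asymptotic for the number of square-free values $f(a)$ with $\deg a<m$ holds uniformly in $f$, as $n\to\infty$, if and only if $m/\log n\to\infty$. For a fixed polynomial we obtain the asymptotic in every interval of size $n^{16/9+\epsilon}$ around a polynomial of degree $n$, and of size $n^{7/4+\epsilon}$ in characteristic $2$. Carmon's theorems required $m\gg\log n\log\log n$ in the first problem, and size $n^{p+o(1)}$, with $p$ the characteristic, in the second.
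\end{abstract}

\maketitle

\section{Introduction - the classical problems}

Our subject is the function field form of two questions about square-free integers. We describe these first. The results are stated in section \ref{new}.

\subsection{Square-free values of polynomials}
For a square-free $f\in\Z[x]$, let $\rho(d)$ count the roots of $f$ modulo $d$. The integers $a$ with $f(a)$ square-free are expected to have density $c_f=\prod_p(1-\rho(p^2)/p^2)$. Hooley \cite{Hooley} proved this for cubics, and a recent preprint \cite{OpenAI} treats irreducible quartics. In arbitrary degree it follows from the $ABC$ conjecture, by work of Granville \cite{Granville}. In these results $f$ is fixed.

\begin{question}\label{q1}
How large must $H$ be, in terms of the coefficients of $f$, for about $c_fH$ of the values $f(1),\dots,f(H)$ to be square-free?
\end{question}

\subsection{Square-frees in short intervals}
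One way to make the coefficients large is to translate a fixed polynomial $g$.

\begin{question}\label{q2}
How large must $H$ be, in terms of $X$, for about $c_gH$ of the values $g(X+1),\dots,g(X+H)$ to be square-free?
\end{question}

For $g(x)=x$ one expects $H=X^\epsilon$ to suffice. Filaseta and Trifonov \cite{FT} reached the exponent $1/5$, which Pandey \cite{Pandey} has since lowered.

\section{Function field analogues}

\subsection{Square-free values in function fields}
Fix a power $q$ of a prime $p$ and an integer $k\ge1$. Put $A=\fq[t]$, $K=\fq(t)$ and $A^{<m}=\{a\in A:\deg a<m\}$, and write $H=q^m$. The letter $P$ denotes a monic prime of $A$, and $\|P\|=q^{\deg P}$. For a square-free $f\in A[x]$, let $\rho(P^2)$ count its roots modulo $P^2$, and set
\[
c_f=\prod_P\Big(1-\frac{\rho(P^2)}{\|P\|^2}\Big),\qquad
\NC(f,m)=\{a\in A^{<m}:f(a)\text{ square-free}\}.
\]
The expected asymptotic is
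\begin{equation}\label{asym}
\#\NC(f,m)=c_fq^m(1+o(1)).
\end{equation}
For fixed $f$ it is due to Ramsay \cite{Ramsay} and Poonen \cite{Poonen}, and Lando \cite{Lando} made it quantitative. Carmon gave the following answers to Questions \ref{q1} and \ref{q2}.

\begin{thm}[Carmon \cite{Carmon}]\label{old}
Let $m\to\infty$. Then \eqref{asym} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\deg_xf\le k$, $\deg_tf\le n$ and $m\gg\log n\log\log n$, with a sufficiently large implied constant.
\item[(b)] $f(x)=g(N+x)$ with $g$ fixed and $N\in A$ of degree $n$, and $m-p(\log_qn-\log_q\log_qn)\to\infty$.
\end{enumerate}
\end{thm}

For $g(x)=x$, Kumchev, McNew and Park \cite{KMP} simplified the proof of (b) and extended it to higher powers. In the square-free case their intervals still have size of order at least $(n/\log n)^p$. The different regime $q\to\infty$ is studied in \cite{Rudnick,KR}.

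\subsection{New results}\label{new}
We measure uniformity in \eqref{asym} by
\[
\Delta(m,n)=\max_f\Big|\frac{\#\NC(f,m)}{c_fq^m}-1\Big|,
\]
where $f$ runs over square-free polynomials with $\deg_xf\le k$, $\deg_tf\le n$ and $c_f>0$. Our main theorem determines exactly when this tends to zero.

\begin{thm}\label{main}
Fix $q$ and $k$. Let $m\ge1$ and $n\ge2$ vary, and put $u=m/\log_qn$.
\begin{enumerate}
\item[(i)] If $u\to\infty$, then $\Delta(m,n)\to0$.
\item[(ii)] If $n\to\infty$ and $u$ is bounded, then $\liminf\Delta(m,n)>0$.
\item[(iii)] If $u\to\infty$ and $u\log u=o(\log n)$, then $\Delta(m,n)=u^{-(1+o(1))u}$.
\end{enumerate}
\end{thm}

In short intervals we replace the exponent $p$ by
\[
\vartheta=\frac{16}9\quad(p\text{ odd}),\qquad\vartheta=\frac74\quad(p=2).
\]
Since $\vartheta<2$, this is a power saving in every characteristic.

\begin{thm}\label{short}
Fix $q$, a square-free $g\in\fq[t,x]$ and $\epsilon>0$. Let $N\in A$ have degree $n\to\infty$, and let $m\ge(\vartheta+\epsilon)\log_qn$. Then
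\[
\#\{a\in A^{<m}:g(N+a)\text{ square-free}\}=c_gq^m(1+o(1)).
\]
\end{thm}

Thus any polynomial of large degree $n$ can be made square-free by changing only its lowest $1.78\log_qn$ coefficients. As in \cite{Carmon}, the two settings can be combined.

\begin{thm}\label{unif}
Fix $q$, $k$ and $\epsilon>0$. Let $m$ and $n_1,n_2\ge2$ vary with
\[
m/\log n_1\to\infty,\qquad m\ge(\vartheta+\epsilon)\log_qn_2.
\]
Then the asymptotic of Theorem \ref{short} holds uniformly for square-free $g$ with $\deg_xg\le k$ and $\deg_tg\le n_1$, and for $N\in A$ with $\deg N\le n_2$.
\end{thm}

The condition on $n_1$ is optimal, by Theorem \ref{main}(ii). We have not determined the optimal condition on $n_2$. There are intervals of size $\gg n/\log n$ with no square-free element \cite[Theorem 1]{KMP}, so $\vartheta$ cannot be replaced by a number less than $1$. We expect that it can be replaced by $1$, but we do not prove this.

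We follow \cite{Carmon} in dividing the primes into three ranges and in the local analysis. For the small primes we use the Brun--Hooley sieve \cite{FH}. The lower bounds in Theorem \ref{main} are an instance of the irregularity of sifted sets exploited by Maier \cite{Maier}; see \cite{GS}, and \cite{Thorne} for function fields. We give a direct proof of what we need.

For the large primes we replace Poonen's substitution by interpolation at the points $t,t^q,t^{q^2},\dots$. The resulting expressions belong to the theory of Carlitz's polynomials and of the tensor square of the Carlitz module \cite{Carlitz,AT}. A degree count gives the exponent $2$, in the spirit of the tangency bound of Ellenberg, Solymosi and Zahl \cite{ESZ}. To pass below $2$ we construct an auxiliary polynomial whose coefficients are high Frobenius powers, as in Stepanov's method \cite{Bombieri}; compare \cite{SV,CZ}. The main work is to show that it does not vanish at the point we need.

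Implied constants may depend on $q$, $k$, and the parameters $\epsilon,\delta$. We write $U\lesssim V$ if $U\le Cm^CV$ for such a constant $C$.

\section{Proof of main theorem}

We work with $f(x)=g(N+x)$, where $g$ is square-free, $\deg_xg\le k$, $\deg_tg\le n_1$, $\deg N\le n_2$ and $n_1,n_2\ge2$. Translation does not affect $\rho$, so $c_f=c_g$. For Theorem \ref{main} we will take $N=0$.

\subsection{Bounds on the singular product}

\begin{lem}\label{local}
For each $P$, the set of $a\in A$ with $P^2\mid f(a)$ is a disjoint union of at most $k$ classes modulo $P$, called \emph{coarse}, and at most $k$ classes modulo $P^2$, called \emph{fine}. There is a non-zero $R\in A$ with $\deg R\ll n_1$ such that for $P\nmid R$ there are no coarse classes, and $P^2\mid f(a)$ implies
\begin{equation}\label{simple}
P^2\mid h(N+a),\qquad P\nmid h_x(N+a)
\end{equation}
for some irreducible factor $h$ of $g$.
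\end{lem}

\begin{proof}
If $P\mid g$, then $g/P$ is non-zero modulo $P$, and its roots give at most $k$ coarse classes. Otherwise $g$ has at most $k$ roots $b$ modulo $P$. Since $g(b+Pc)\equiv g(b)+Pc\,g_x(b)\pmod{P^2}$, none, one or all of the lifts of $b$ are roots modulo $P^2$, and the last case requires $P\mid g_x(b)$. This proves the first assertion.

For each irreducible factor $h$ of $g$ with $\deg_xh>0$, put $h^*=h_x$ if $h_x\ne0$, and $h^*=h_t$ otherwise. As $h$ is not a $p$-th power, $h^*\ne0$, and so $h^*$ is coprime to $h$. Let $R$ be the product of the content of $g$, the resultants in $x$ of the pairs $h,h^*$, and the resultants of all pairs of distinct factors $h$. Then $R\ne0$ and $\deg R\ll n_1$.

Suppose $P\nmid R$ and $P^2\mid g(b)$. Exactly one $h$ has $P\mid h(b)$, so $P^2\mid h(b)$, while $P\nmid h^*(b)$. If $h_x=0$, then $h^*(b)=\frac d{dt}h(b)$ would be divisible by $P$. Hence $h^*=h_x$. This gives \eqref{simple}, and also $P\nmid g_x(b)$.
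\end{proof}

In particular $\sum_P\rho(P^2)/\|P\|^2$ converges. So if $c_g=0$, one of its factors vanishes and $\NC(f,m)$ is empty. From now on $c_g>0$.

Fix $0<\delta\le1/12$, and let $m_0$ be a sufficiently large real number with
\begin{equation}\label{m0}
(1+\delta)\log_qn_1\le m_0\le m/4.
\end{equation}
Note that $n_1q^{-m_0}\le q^{-\delta m_0/2}$. Call a class \emph{sieved} if it is coarse with $\deg P\le m_0$, or fine with $\deg P\le\delta m_0$. Let $\omega_P$ be the density of the sieved classes of $P$, and put $V=\prod_P(1-\omega_P)$. As $c_g>0$,
\begin{equation}\label{factor}
1-\omega_P\ge\max\big(\|P\|^{-2},\,1-2k/\|P\|\big)\ge\exp(-C/\|P\|).
\end{equation}
Since $\sum_{\deg P=d}\|P\|^{-1}\le1/d$, we get $V\gg m_0^{-C}$. Moreover
\[
0\le V-c_g\le\sum_{\substack{P\mid R\\ \deg P>m_0}}\frac k{\|P\|}
+\sum_{\deg P>\delta m_0}\frac k{\|P\|^2}\ll q^{-\delta m_0/2}.
\]
Therefore
\begin{equation}\label{cg}
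c_g=V\big(1+O(q^{-\delta m_0/3})\big),\qquad c_g\gg m_0^{-C}.
\end{equation}

We introduce three subsets of $A^{<m}$:
\begin{itemize}
\item $\NC'$ consists of the $a$ lying in no sieved class;
\item $\NC''$ consists of the $a$ lying in an unsieved coarse or fine class of a prime with $P\mid R$ or $\deg P\le m/2$;
\item $\NC'''$ consists of the $a$ with $P^2\mid f(a)$ for some $P\nmid R$ with $\deg P>m/2$.
\end{itemize}
Then
\begin{equation}\label{split}
\#\NC'-\#\NC''-\#\NC'''\le\#\NC(f,m)\le\#\NC'.
\end{equation}

\subsection{Bounding $\NC''$: Medium primes}
A class belonging to one of the $O(n_1)$ primes $P\mid R$ with $\deg P>m_0$ has at most $Hq^{-m_0}$ elements in $A^{<m}$. Every other class in the definition of $\NC''$ is fine with $\delta m_0<\deg P\le m/2$, and has exactly $H/\|P\|^2$ elements there. Hence
\begin{equation}\label{medium}
\#\NC''\ll Hq^{-\delta m_0/2}\ll c_gHq^{-\delta m_0/3}.
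\end{equation}

\subsection{Bounding $\NC'$: Small primes}
Put $u_0=m/m_0$, and let $r\ge0$ be the largest even integer with $(1+4\delta)(r+2)\le u_0$. Divide the primes of degree at most $m_0$ into finitely many blocks. Block $0$ consists of those with $\delta m_0<\deg P\le m_0$, and block $j\ge1$ of those with $2^{-j}\delta m_0<\deg P\le2^{1-j}\delta m_0$. Let $s_j(a)$ count the primes of block $j$ that have a sieved class containing $a$. With $r_j=r+2j$, set
\[
I_j=\mathbf 1_{s_j=0},\qquad U_j=\sum_{i=0}^{r_j}(-1)^i\binom{s_j}i,\qquad
E_j=\binom{s_j}{r_j+1}.
\]
When $s_j\ge1$ we have $U_j=\binom{s_j-1}{r_j}$. Thus $I_j\le U_j\le I_j+E_j$ always, and telescoping gives
\begin{equation}\label{BH}
\prod_jU_j-\sum_jE_j\prod_{i\ne j}U_i\le\prod_jI_j\le\prod_jU_j.
\end{equation}
The outer expressions are linear combinations of indicators of residue classes, to moduli of degree at most
\[
(r+1)m_0+\sum_{j\ge1}2^{2-j}\delta m_0(r+2j+1)\le(1+4\delta)(r+2)m_0\le m.
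\]
Their means over $A^{<m}$ therefore equal their means $\E$ over all residues modulo $\prod_{\deg P\le m_0}P^2$. Both $\#\NC'/H$ and $V=\E\prod_jI_j$ lie between these two means.

Under $\E$ the conditions at distinct primes are independent. In each block $\sum\|P\|^{-1}\ll1$. So $\E I_j\gg1$ by \eqref{factor}, and $\E E_j\le e_j:=C^{r_j+1}/(r_j+1)!$. It follows that
\[
\Big|\frac{\#\NC'}H-V\Big|\le\sum_j\E E_j\prod_{i\ne j}\E U_i
\ll V\sum_je_j\prod_i\big(1+O(e_i)\big)\ll V\frac{C^r}{r!}.
\]
Now $r\ge(1-4\delta)u_0-4$. Using Stirling's formula and \eqref{cg}--\eqref{medium}, we obtain
\begin{equation}\label{sieve}
\#\NC(f,m)=c_gH\Big(1+O\big(u_0^{-(1-5\delta)u_0}+q^{-\delta m_0/3}\big)\Big)+O(\#\NC''').
\end{equation}

\subsection{Bounding $\NC'''$: Large primes}\label{large}
Write $\bar n=n_1+n_2$.

\begin{prop}\label{first}
We have $\#\NC'''\lesssim\bar nH^{1/2}$.
\end{prop}

The notation of the proof will be used again in section \ref{sec4}. Fix one of the at most $k$ irreducible factors $h$ of $g$ with $h_x\ne0$. Let $y_0$ be a root of $h$, and put
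\[
F=K(y_0),\qquad y=y_0-N.
\]
The extension $F/K$ is separable of degree at most $k$. So $d/dt$ extends uniquely to $F$, with $y_0'=-h_t(y_0)/h_x(y_0)$.

A \emph{contact} is a pair $(a,w)$, where $a\in A^{<m}$ and $w$ is a place of $F$ above a prime $P$ with $\deg P>m/2$, such that both $y-a$ and $y'-a'$ vanish at $w$. The place $w$ determines $a$, since the difference of two candidates is divisible by $P^2$. Let $\BC$ be the set of $a$ that occur in a contact.

If \eqref{simple} holds, Hensel's lemma embeds $F$ in the completion $K_P$ in such a way that $y\equiv a\pmod{P^2}$. Differentiating gives $y'\equiv a'\pmod P$. Thus every element of $\NC'''$ lies in $\BC$ for some $h$, and it suffices to bound $\#\BC$.

For $\alpha\in F$ let $\hgt(\alpha)$ be the degree over $\fq$ of its divisor of poles. For a tuple, or a polynomial over $F$, let $\hgt$ be the sum of the heights of the entries or coefficients. We use the following standard facts.
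\begin{itemize}
\item If $\alpha\ne0$, then $\hgt(1/\alpha)=\hgt(\alpha)$, and $\alpha$ has at most $\hgt(\alpha)$ zeros.
\item A polynomial over $\fq$ in elements $\alpha_i$, of degree at most $D_i$ in $\alpha_i$, has height at most $\sum D_i\hgt(\alpha_i)$.
\end{itemize}
We have $\hgt(t)\le k$ and $\hgt(y_0)\le n_1$. Hence $\hgt(y_0')\ll n_1$ and $\hgt(y),\hgt(y')\ll\bar n$.

Let $X$ be a new variable; a prime on a function of $X$ denotes $d/dX$. Given an integer $\lambda$ with $m/2<\lambda\ll m$, define
\[
\theta_j=t^{q^j},\qquad\Pi=\prod_{0\le j<\lambda}(X-\theta_j),\qquad
Y_j=y^{q^j}+(y')^{q^j}(X-\theta_j).
\]
For $b\in F[X]$ with $\deg_Xb<2\lambda-m$, put
\[
L_j(b)=\Res_{X=\theta_j}\frac{bY_j}{\Pi^2},\qquad L(b)=\sum_{0\le j<\lambda}L_j(b).
\]
Explicitly, if $\Pi_j=\Pi/(X-\theta_j)$, then
\begin{equation}\label{explicit}
L_j(b)=\alpha_j\,(bY_j)'(\theta_j)+\beta_j\,(bY_j)(\theta_j),
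\end{equation}
where $\alpha_j=\Pi_j(\theta_j)^{-2}$ and $\beta_j=-2\Pi_j'(\theta_j)\Pi_j(\theta_j)^{-3}$ have height $O(mq^\lambda)$. Therefore
\begin{equation}\label{htL}
\hgt(L_j(b))\lesssim q^j\bar n+q^\lambda+\hgt(b).
\end{equation}
We also note that $\theta_j-\theta_i=(t^{q^{j-i}}-t)^{q^i}$ for $i<j$, whence
\begin{equation}\label{ord}
\ord_P(\theta_j-\theta_i)=\begin{cases}q^i&\text{if }\deg P\mid j-i,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{residue}
Let $(a,w)$ be a contact with $\deg P\ge\lambda$. If $\deg_Xb<2\lambda-m$ and the coefficients of $b$ are regular at $w$, then $L(b)$ vanishes at $w$.
\end{lem}

\begin{proof}
By \eqref{ord}, $\alpha_j$ and $\beta_j$ are regular at $w$. The polynomial $a(X)$ has coefficients in $\fq$, so its value and derivative at $\theta_j$ are $a^{q^j}$ and $(a')^{q^j}$. These agree at $w$ with the value and derivative of $Y_j$. Hence $L(b)$ is congruent at $w$ to the sum of the finite residues of $b(X)a(X)/\Pi^2$. That sum is zero, because the numerator has degree at most $2\lambda-2$.
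\end{proof}

\begin{proof}[Proof of Proposition \ref{first}]
Take $\lambda=\lceil m/2\rceil+1$. There are $O(q^\lambda)$ places above primes of degree less than $\lambda$. At every other contact place, $L(1)$ and $L(X)$ vanish. If either is non-zero, \eqref{htL} gives
\begin{equation}\label{Bfirst}
\#\BC\lesssim\bar nH^{1/2}.
\end{equation}

Suppose $L(1)=L(X)=0$. Let $Y\in F[X]$ have degree less than $2\lambda$ and satisfy $Y\equiv Y_j\pmod{(X-\theta_j)^2}$ for $0\le j<\lambda$. The residue theorem, applied to $Y/\Pi^2$ and $XY/\Pi^2$, shows that $\deg_XY<2\lambda-2$. Let $\widetilde Y$ be obtained by raising the coefficients of $Y$ to the $q$-th power. Then $\widetilde Y\equiv Y_j\pmod{(X-\theta_j)^2}$ for $1\le j\le\lambda$. So $Y-\widetilde Y$ has $\lambda-1$ double zeros, and is zero. Thus $Y\in\fq[X]$, and $y=Y(t)$ is an element of $A$ of degree at most $m$. Any contact now has $P^2\mid y-a$, which forces $a=y$. So $\#\BC\le1$, and \eqref{Bfirst} holds again.
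\end{proof}

\subsection{The upper bounds in Theorem \ref{main}}\label{upper}
Take $N=0$ and $n_1=n_2=n$, and let $u\to\infty$. Then $n=H^{o(1)}$. By Proposition \ref{first} and \eqref{cg}, the last term in \eqref{sieve} is $O(c_gH^{2/3})$.

For (i), choose $m_0=\sqrt{m\log_qn}$. Then \eqref{m0} eventually holds, and both $m_0$ and $u_0=\sqrt u$ tend to infinity. So \eqref{sieve} gives $\Delta(m,n)\to0$.

For (iii), choose $m_0=(1+\delta)\log_qn$, so that $u_0=u/(1+\delta)$. Then
\[
\Delta(m,n)\ll u_0^{-(1-5\delta)u_0}+n^{-\delta/3}\ll u^{-(1-7\delta)u},
\]
since $u\log u=o(\log n)$. As $\delta$ is arbitrary, this is the required upper bound.

\subsection{The lower bounds in Theorem \ref{main}}
In both (ii) and (iii) we have $n\to\infty$ and $u=o(\log n)$. Put
\[
l=\lfloor\log_qn\rfloor-1,\qquad r=\Big\lceil\frac m{(1-\delta)l}\Big\rceil.
\]
By the prime polynomial theorem, the sum of $\|P\|^{-1}$ over $(1-\delta)l\le\deg P\le l$ tends to $-\log(1-\delta)>\delta$. For large $n$ each term is less than $\delta/(2r)$. We can therefore choose $r$ disjoint sets of these primes, each with reciprocal sum between $\delta/(2r)$ and $\delta/r$. Let $D_1,\dots,D_r$ be their products. Then $\deg(D_1\cdots D_r)\le\sum_{d\le l}q^d\le n$.

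For $I\subseteq\{1,\dots,r\}$, the polynomial $f_I=x\prod_{i\in I}D_i$ is admissible in the definition of $\Delta(m,n)$, and
\[
c_{f_I}=(1-q^{-1})\prod_{i\in I}\tau_i,\qquad
\tau_i:=\prod_{P\mid D_i}\Big(1+\frac1{\|P\|}\Big)^{-1}\le\Big(1+\frac\delta{2r}\Big)^{-1}.
\]
The value $f_I(a)$ is square-free exactly when $a$ is square-free and coprime to $D_i$ for all $i\in I$. Hence $\sum_I(-1)^{\#I}\#\NC(f_I,m)$ counts the square-free $a\in A^{<m}$ that share a prime with every $D_i$. Such an $a$ would have degree at least $r(1-\delta)l\ge m$, so the sum is zero.

Inserting $|\#\NC(f_I,m)-c_{f_I}H|\le\Delta(m,n)c_{f_I}H$ in this identity, we find
\[
\Delta(m,n)\ge\prod_{i=1}^r\frac{1-\tau_i}{1+\tau_i}\ge\Big(\frac\delta{5r}\Big)^r.
\]
If $u$ is bounded, so is $r$, and (ii) follows. If $u\to\infty$, then $r\sim u/(1-\delta)$. Since $\delta$ is arbitrary, this completes the proof of (iii). \qed

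\section{Proof of Theorems \ref{short} and \ref{unif}}\label{sec4}

We need the following improvement of Proposition \ref{first}.

\begin{prop}\label{second}
If $n_1\le H^{1/6}$, then $\#\NC'''\lesssim n_2H^{1-1/\vartheta}+H^{6/7}$.
\end{prop}

We keep the notation of section \ref{large}. Again it suffices to bound $\#\BC$, and we may assume that $m$ is large. Fix a place $w_\infty$ of $F$ at which $t$ has a pole, and extend the degree function from $K$ to $F$ by $\deg\alpha=\ord_{w_\infty}(\alpha)/\ord_{w_\infty}(t)$. Then $|\deg\alpha|\le\hgt(\alpha)$ for $\alpha\ne0$.

For a power $M$ of $q$, we write $F^M$ and $K^M=\fq(t^M)$ for the subfields of $M$-th powers. We will use repeatedly that elements whose valuations lie in distinct cosets of the value group of a subfield are linearly independent over that subfield.

The plan is to cut the sum $L(b)$ in two. This gives tuples $\eta$ and $\xi$ that agree at almost all contact places, with $\eta$ of much smaller height than $\xi$. The monomials in $\xi$ will span a small space over the $M$-th powers, and those in $\eta$ a large one. So some polynomial with small coefficients vanishes at $\xi$ but not at $\eta$, and we count the zeros of its value at $\eta$.

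\subsection{An auxiliary polynomial}
In the next two lemmas, $M$ is a power of $q$, and $\MC$ is a set of $d$ monomials in $s$ variables, each of degree at most $D$, where $D\ge1$. For an integer $J\ge1$, let $\mathcal Q_J$ be the space of polynomials
\[
Q=\sum_{\phi\in\MC}Q_\phi(t^M)\,\phi,\qquad Q_\phi\in A^{<J}.
\]
Its dimension over $\fq$ is $dJ$.

\begin{lem}\label{stepanov}
Let $\eta,\xi$ be $s$-tuples in $F$. Suppose that the $\phi(\eta)$, $\phi\in\MC$, are linearly independent over $K^M$. Suppose also that the $\phi(\xi)$ lie in an $F^M$-subspace of dimension at most $d_1$, where $6k^2d_1\le d$. Then the number of places at which all the $\eta_i-\xi_i$ vanish is
\[
\ll M+D\hgt(\eta)+\frac{d_1}d\,D\hgt(\xi).
\]
\end{lem}

\begin{proof}
For $Q\in\mathcal Q_J$, the height of $Q(\xi)$ is at most $\Lambda=kMJ+D\hgt(\xi)$. So the orders at $w_\infty$ of the non-zero values $Q(\xi)$ lie in $[-\Lambda,\Lambda]$. They also lie in at most $d_1$ classes modulo $M$. The residue field of $w_\infty$ has degree at most $k$ over $\fq$, so each order contributes at most $k$ to the $\fq$-dimension of the space of values. That dimension is therefore at most
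\[
kd_1\Big(\frac{2\Lambda}M+1\Big)\le\frac{dJ}2+\frac{2kd_1D\hgt(\xi)}M.
\]
This is less than $dJ$ for $J=1+\lfloor4kd_1D\hgt(\xi)/(dM)\rfloor$. Hence some non-zero $Q\in\mathcal Q_J$ has $Q(\xi)=0$.

By hypothesis $Q(\eta)\ne0$. Every place in question is a pole of $t$, a pole of some $\eta_i$, or a zero of $Q(\eta)$. The lemma follows from $\hgt(Q(\eta))\le kMJ+D\hgt(\eta)$.
\end{proof}

The independence hypothesis will come from comparing $\eta$ with a tuple of very small height.

\begin{lem}\label{perturb}
Let $z$ be an $s$-tuple in $K$ such that the $\phi(z)$, $\phi\in\MC$, are linearly independent over $K^M$. Let $Z\ge D\hgt(z)$ be a positive multiple of $M$. If $\eta$ is an $s$-tuple in $F$ with $\deg(\eta_i-z_i)<-4Z$ for all $i$, then at least $d/4$ of the $\phi(\eta)$ are linearly independent over $K^M$.
\end{lem}

\begin{proof}
Take $J=Z/M$. The values $Q(z)$, $Q\in\mathcal Q_J$, form an $\fq$-subspace of $K$ of dimension $dJ$. Its non-zero elements therefore have $dJ$ distinct degrees. Their heights, computed in $K$, are less than $2Z$, so these degrees are integers in $(-2Z,2Z)$. They must occupy at least $dJ/(4J)=d/4$ classes modulo $M$.

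All the $z_i$ and $\eta_i$ have degree at most $Z/D$, so $\deg(\phi(\eta)-\phi(z))<-3Z$. Hence $\deg(Q(\eta)-Q(z))<-2Z$, and $\deg Q(\eta)=\deg Q(z)$ for $Q\ne0$. Thus the $K^M$-span of the $\phi(\eta)$ contains at least $d/4$ elements with integer degrees that are distinct modulo $M$.
\end{proof}

\subsection{The tuple of small height}
We choose parameters as follows:
\[
\begin{array}{c|cccc}
&r&\nu&\mu&\lambda\\ \hline
p\text{ odd}&\lceil m/16\rceil&6r+2&7r+2&9r+2\\
p=2&\lceil m/14\rceil&4r+1&6r+1&8r+1
\end{array}
\]
In both cases
\begin{equation}\label{param}
\lambda-\mu=2r\le2\lambda-m,\qquad q^\mu\ll H^{1-1/\vartheta},\qquad q^\lambda\ll H^{4/7}.
\end{equation}
Put $M=q^\nu$. We call an index $j$ \emph{low}, \emph{middle} or \emph{top} according as it lies in $[0,\nu)$, $[\nu,\mu)$ or $[\mu,\lambda)$. Write $\Pi=\pi\sigma\tau$, where $\pi,\sigma,\tau$ are the products of $X-\theta_j$ over the low, middle and top indices respectively. The polynomials $\sigma$, $\tau$, and $Y_j$ for $j\ge\nu$, have coefficients in $F^M$.

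For $\nu\le j<\lambda$ define
\[
z_j=\pi(\theta_j)^{-2},\qquad
z_j^*=(\pi^{-2})'(\theta_j)=-2z_j\sum_{0\le i<\nu}\frac1{\theta_j-\theta_i}.
\]
Let $z$ be the tuple of all the $z_j$ and $z_j^*$ if $p$ is odd, and of the $z_j$ alone if $p=2$ (where $z_j^*=0$). Its length $s$ is $6r$ or $4r$ respectively. In both cases it has exactly $2r$ middle coordinates, and $\hgt(z)\ll m^2q^\lambda$. Let $\MC$ be the set of the $q^s$ monomials in $s$ variables with all exponents less than $q$, and let $D=qs$.

\begin{lem}\label{ranks}
\textup{(a)} The $\phi(z)$, $\phi\in\MC$, are linearly independent over $K^M$.

\textup{(b)} The monomials of degree at most $D$ in the top coordinates of $z$ span a $K^M$-space of dimension $\lesssim q^{s-2r}$.
\end{lem}

\begin{proof}
(a) We find a prime at which the orders of the $\phi(z)$ are distinct modulo $M$.

If $p=2$, take $P$ of degree $\nu$. Since $\lambda<2\nu$, \eqref{ord} gives $\ord_Pz_j=-2q^{j-\nu}$. The orders of the monomials are thus $-2B$ for $0\le B<q^{4r}$. They are distinct modulo $M=q^{4r+1}$.

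If $p$ is odd, take $P$ of degree $e=3r+1$, so that $\nu=2e$ and $\lambda<3e$. For $\nu\le j<\lambda$, the low indices congruent to $j$ modulo $e$ are $j-2e$ and $j-e$. Hence
\[
\ord_Pz_j=-q^{j-\nu}(2+2q^e),\qquad\ord_Pz_j^*=-q^{j-\nu}(2+3q^e).
\]
Read the exponents of the $z_j$, and those of the $z_j^*$, as the base $q$ digits of integers $0\le B,B^*<q^{3r}$. Then
\[
-\ord_P\phi(z)=2(B+B^*)+q^e(2B+3B^*).
\]
The residue of this number modulo $q^e$ determines $B+B^*$, because $q$ is odd and $B+B^*<q^e$. Its residue modulo $M=q^{2e}$ then determines $B^*$, and hence $\phi$.

(b) Raising the coefficients of $\pi$ to the $q$-th power gives $\pi\cdot(X-\theta_\nu)/(X-t)$. Put $\psi=(X-t)^2/(X-\theta_\nu)^2$. For $\mu\le j<\lambda-1$ we obtain
\[
z_j^q=\psi(\theta_{j+1})z_{j+1},\qquad
(z_j^*)^q=\psi(\theta_{j+1})z_{j+1}^*+\psi'(\theta_{j+1})z_{j+1}.
\]
The coefficients here lie in $K^M+K^Mt+K^Mt^2$. Each use of these relations lowers the degree in the coordinates of $z$, and raises the degree in $t$ by at most $2$. So the space in question is contained in the $K^M$-span of the monomials in which $t$ has exponent at most $2D$, the coordinates of index $\lambda-1$ have exponents at most $D$, and the other top coordinates have exponents less than $q$. There are at most $(2D+1)(D+1)^2q^{s-2r}$ of these.
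\end{proof}

\subsection{The degenerate case}\label{degen}
Put $n_0=m^4q^{\lambda-\nu}$. Since $n_0\ge H^{3/16}$, we have $n_1=o(n_0)$. If $p$ is odd, call $y$ \emph{degenerate} when $\deg N<n_0$. If $p=2$, call $y$ degenerate when $\deg(by)'<n_0$ for some non-zero $b\in A^{<2r}$; this includes the possibility $(by)'=0$. We claim that $\#\BC\lesssim H^{6/7}$ for degenerate $y$.

For odd $p$, apply \eqref{Bfirst} with $n_0$ in place of $n_2$. This gives $\#\BC\lesssim H^{11/16}$.

For $p=2$, put $v=(by)'$. Since $\hgt((by_0)')\ll n_1+m$, the polynomial $(bN)'=(by_0)'-v$ has degree $O(n_0)$. Hence $\hgt(v)\ll n_0$. At a contact $(a,w)$, the element $v-(ba)'$ vanishes at $w$. In characteristic $2$, the derivative of a polynomial is a square, and only squares have derivative zero. As $\deg(ba)<16r$, both the image and the kernel of $a\mapsto(ba)'$ on $A^{<m}$ have at most $q^{8r}$ elements. Each value $(ba)'\ne v$ accounts for $O(n_0)$ contacts, and at most $q^{8r}$ polynomials $a$ have $(ba)'=v$. Therefore
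\[
\#\BC\ll q^{8r}n_0\lesssim q^{12r}\ll H^{6/7}.
\]

\subsection{Splitting the sum of residues}

\begin{lem}\label{cut}
Suppose $y$ is not degenerate. For each middle coordinate $\zeta$ of $z$ there are $\varepsilon_\zeta,\xi_\zeta\in F$ with the following properties.
\begin{enumerate}
\item[(i)] $\deg\varepsilon_\zeta\le-Mn_0/2+O(mq^\lambda)$, and $\hgt(\varepsilon_\zeta)\lesssim q^\mu\bar n+q^\lambda$.
\item[(ii)] $\xi_\zeta$ is an $F^M$-linear combination of the top coordinates of $z$, and $\hgt(\xi_\zeta)\lesssim q^\lambda\bar n$.
\item[(iii)] The number of contact places at which $\zeta+\varepsilon_\zeta-\xi_\zeta$ does not vanish is $\lesssim q^\lambda+q^{2r}\bar n$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof for odd $p$]
Let $j$ be a middle index. Put $e=0$ if $\zeta=z_j$, and $e=1$ if $\zeta=z_j^*$. Since $y_0$ and $y_0'$ have height $o(n_0)$, we have
\[
\deg y=\deg N\ge n_0,\qquad\deg y'\le\deg N.
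\]
In particular $y\ne0$. So there is a polynomial $\ell$, of degree at most $1$ in $X$, with
\[
\ell\,Y_j\equiv(X-\theta_j)^{1-e}\tau^2\pmod{(X-\theta_j)^2}.
\]
Put $b=\ell\sigma^2/(X-\theta_j)^2$, which has degree less than $2r$ in $X$. The inverse of $Y_j$ modulo $(X-\theta_j)^2$ is $(1/y)^{q^j}-(y'/y^2)^{q^j}(X-\theta_j)$. So each coefficient of $b$ is a combination of $(1/y)^{q^j}$ and $(y'/y^2)^{q^j}$, with multipliers in $\fq[t^M]$ of degree $O(mq^\lambda)$. Consequently $b\in F^M[X]$ and $\hgt(b)\lesssim q^\mu\bar n+q^\lambda$, and the coefficients of $b$ have degree at most $-q^j\deg N+O(mq^\lambda)$.

For middle $i\ne j$ we have $L_i(b)=0$, since $b$ has a double zero at $\theta_i$. By the choice of $\ell$,
\[
L_j(b)=\Res_{X=\theta_j}(X-\theta_j)^{-1-e}\pi^{-2}=\zeta.
\]
Thus $L(b)=\zeta+\varepsilon_\zeta-\xi_\zeta$, where
\[
\varepsilon_\zeta=\sum_{i\text{ low}}L_i(b),\qquad\xi_\zeta=-\sum_{i\text{ top}}L_i(b).
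\]
Both height bounds follow from \eqref{htL}. For low $i$, \eqref{explicit} gives
\[
\deg L_i(b)\le(q^i-q^j)\deg N+O(mq^\lambda)\le-Mn_0/2+O(mq^\lambda),
\]
which proves (i). For top $i$, the function $bY_i/\Pi^2$ is $\pi^{-2}$ times an element of $F^M(X)$ with at most a double pole at $\theta_i$. So $L_i(b)\in F^Mz_i+F^Mz_i^*$, which proves (ii). Finally, Lemma \ref{residue} applies at every contact place except those with $\deg P<\lambda$ and the zeros of $y$. This proves (iii).
\end{proof}

\begin{proof}[Proof for $p=2$]
Let $\VC=\{(by)':b\in A^{<2r}\}$. As $y$ is not degenerate, $\VC$ has dimension $2r$ over $\fq$, and its non-zero elements have degree at least $n_0$. They have height $\lesssim\bar n$ and are regular at the contact places. In \eqref{explicit} we now have $\beta_j=0$. So for $v=(by)'\in\VC$,
\begin{equation}\label{additive}
L(b(X))=\sum_{0\le i<\lambda}\alpha_iv^{q^i}.
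\end{equation}

Let $v_1,\dots,v_{2r}$ be a basis of $\VC$. Its Moore determinant $W=\det(v_l^{q^j})$, where $1\le l\le2r$ and $0\le j<2r$, is non-zero \cite[Chapter 1]{Goss}, and $\hgt(W)\lesssim q^{2r}\bar n$. The matrix $(v_l^{q^j})$ with $j$ running over the middle indices has determinant $W^M$. Hence there are unique $\gamma_{ij}\in F$ with
\[
v^{q^i}=\sum_{j\text{ middle}}\gamma_{ij}v^{q^j}\qquad(v\in\VC,\ 0\le i<\lambda).
\]
Cramer's rule shows that $\hgt(\gamma_{ij})\lesssim q^{\max(i,\mu)}\bar n$, and that $\gamma_{ij}\in F^M$ for top $i$.

We claim that
\begin{equation}\label{gamma}
\deg\gamma_{ij}\le(q^i-q^j)n_0\qquad(0\le i<\mu).
\end{equation}
For middle $i$ this holds because $\gamma_{ij}$ is $1$ if $i=j$ and $0$ otherwise. The polynomial $X\prod_{0\ne v\in\VC}(1-X/v)$ is $\fq$-linear \cite[Chapter 1]{Goss}. So it has the form $X-\sum_{l=1}^{2r}c_lX^{q^l}$, and expanding the product shows that $\deg c_l\le(1-q^l)n_0$. Since it vanishes on $\VC$, we have
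\[
\gamma_{ij}=\sum_{l=1}^{2r}c_l^{q^i}\gamma_{i+l,j}
\]
for low $i$. Here $i+l<\mu$, so \eqref{gamma} follows by downward induction on $i$.

The right side of \eqref{additive} equals $\sum_{j\text{ middle}}G_jv^{q^j}$, where
\[
G_j=\alpha_j+\sum_{i\text{ low}}\alpha_i\gamma_{ij}+\sum_{i\text{ top}}\alpha_i\gamma_{ij}.
\]
Apply Lemma \ref{residue} for $v=v_1,\dots,v_{2r}$ and invert the matrix. We find that each $G_j$ vanishes at every contact place that has $\deg P\ge\lambda$ and is not a zero of $W$.

For $j\ge\nu$ we have $z_j=\kappa_j\alpha_j$, where $\kappa_j=\prod_{\nu\le i<\lambda,\,i\ne j}(\theta_j-\theta_i)^2$ lies in $\fq[t^M]$ and has degree $O(mq^\lambda)$. For the middle coordinate $\zeta=z_j$, put
\[
\varepsilon_\zeta=\kappa_j\sum_{i\text{ low}}\alpha_i\gamma_{ij},\qquad
\xi_\zeta=-\sum_{i\text{ top}}\frac{\kappa_j\gamma_{ij}}{\kappa_i}\,z_i.
\]
Then $\zeta+\varepsilon_\zeta-\xi_\zeta=\kappa_jG_j$, which gives (iii). Properties (i) and (ii) follow from \eqref{gamma} and the consequences of Cramer's rule noted above.
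\end{proof}

\subsection{Proof of Proposition \ref{second}}
By section \ref{degen} we may assume that $y$ is not degenerate. Form $\eta$ from $z$ by replacing each middle coordinate $\zeta$ by $\zeta+\varepsilon_\zeta$. Form $\xi$ by replacing it by $\xi_\zeta$ instead. In both tuples the top coordinates are unchanged. By Lemma \ref{cut},
\[
\hgt(\eta)\lesssim q^\mu\bar n+q^\lambda,\qquad\hgt(\xi)\lesssim q^\lambda\bar n.
\]

In Lemma \ref{perturb} we may take $Z\ll m^3q^\lambda$, whereas $Mn_0=m^4q^\lambda$. So for large $m$ its hypotheses hold, by Lemmas \ref{ranks}(a) and \ref{cut}(i). We obtain $d\ge q^s/4$ monomials in $\MC$ whose values at $\eta$ are linearly independent over $K^M$.

By Lemma \ref{cut}(ii), their values at $\xi$ are polynomials over $F^M$ of degree at most $D$ in the top coordinates of $z$. By Lemma \ref{ranks}(b), these lie in an $F^M$-space of dimension $d_1\lesssim q^{s-2r}$. In particular $6k^2d_1\le d$ for large $m$.

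Apply Lemma \ref{stepanov} to these $d$ monomials, and add the exceptional places of Lemma \ref{cut}(iii). Since a contact place determines $a$, we get
\[
\#\BC\lesssim q^\lambda+q^{2r}\bar n+q^\mu\bar n+q^{\lambda-2r}\bar n
\ll H^{4/7}+(n_1+n_2)H^{1-1/\vartheta}
\]
by \eqref{param}. Finally $n_1H^{1-1/\vartheta}\le H^{1/6+7/16}\le H^{6/7}$. \qed

\subsection{Proof of the theorems}
Under the hypotheses of Theorem \ref{unif} we have $m\to\infty$, $n_1=H^{o(1)}$ and $n_2\le H^{1/(\vartheta+\epsilon)}$. Proposition \ref{second} therefore gives $\#\NC'''\ll H^{1-c}$ for some $c=c(\epsilon)>0$. Take $\delta=1/12$ and $m_0=\sqrt{m\log_qn_1}$, as in section \ref{upper}. By \eqref{cg}, $\#\NC'''=o(c_gH)$. Both $m_0$ and $u_0$ tend to infinity, so \eqref{sieve} gives $\#\NC(f,m)=c_gH(1+o(1))$. This proves Theorem \ref{unif}. Theorem \ref{short} is the case in which $n_1$ is fixed. \qed

\end{document}
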